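# On mean-values of multiplicative functions over friable integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the theorems of Halász and Wirsing to the $y$-friable integers not exceeding $x$, for arbitrary multiplicative functions with values in the unit disc. Apart from an error term that is small whenever $y$ and $(\log x)/\log y$ are large, the mean-value is given by a twisted Euler product, uniformly for $x\ge y\ge2$. For $(\log x)^{2+\varepsilon}\le y\le x^{1-\varepsilon}$, Halász's inequality holds without its usual logarithmic loss, and it fails at both ends of this range if $\varepsilon=0$. As an application, we obtain a necessary and sufficient condition for a sequence of additive functions to have a limit law on friable integers.

**Keywords:** Friable integers, multiplicative functions, Halász's theorem, Wirsing's theorem, saddle-point method, limit laws of additive functions.

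**2020 Mathematics Subject Classification:** primary 11N25, 11N37; secondary 11K65, 11N60.

## 1. Introduction

Let $\mathcal M$ be the class of multiplicative functions $f$ with $|f|\le1$. Their mean-values are described by the theorems of Wirsing [21] and Halász [11]. A quantitative form of the latter [18; ch. III.4] is

$$\frac1x\sum_{n\le x}f(n)\ll(1+m)e^{-m}+\frac1{\sqrt T},\qquad m:=\min_{|t|\le T}\sum_{p\le x}\frac{1-\Re\{f(p)p^{-it}\}}p\qquad(T\ge1).\tag{1.1}$$

Let $S(x,y)$ be the set of integers $n\le x$ free of prime factors exceeding $y$, and let $\Psi(x,y)$ be its cardinality. We seek the corresponding theorems for

$$R(f):=\frac1{\Psi(x,y)}\sum_{n\in S(x,y)}f(n).$$

Throughout, we write
$$\ell:=\log x,\qquad L:=\log y,\qquad u:=\ell/L,\qquad \bar u:=\min(u,y/L).$$

For bounded $u$, one may apply (1.1) to the restriction of $f$ to friable integers. As $u$ grows, the density of $S(x,y)$ falls so quickly that the resulting bound is already worse than trivial for $u\ge\log\log x$. Comparison theorems between $f$ and a majorant $r$, such as [19; th. 2.1], do not apply either, since they need a lower bound for averages of $r(p)$ all the way up to $x$.

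The known estimates for $R(f)$ all restrict $f$. Tenenbaum and Wu [20] treat non-negative functions with a mean-value on the primes. La Bretèche and Tenenbaum [4] treat functions whose Dirichlet series is analytically close to a power of $\zeta(s)$. The formula [3; th. 2.5], recently sharpened by Gorodetsky [7], holds for all $x\ge y\ge2$, but its remainder involves sums of $|f*\mu|$, which makes it suited to functions close to $1$. To our knowledge, the problem for general $f\in\mathcal M$ has remained open.

We solve it by means of an upper bound (Theorem 2.1) and an asymptotic formula (Theorem 3.1). These yield friable versions of Wirsing's and Halász's theorems for all $x\ge y\ge2$ (Corollaries 3.2 and 3.3). Section 4 deals with additive functions.

We need two results from the literature. Put $\zeta(s,y):=\prod_{p\le y}(1-p^{-s})^{-1}$, and let $\alpha=\alpha(x,y)$ be the saddle point, at which $x^s\zeta(s,y)$ is minimal for $s>0$. Then $\sum_{p\le y}(\log p)/(p^\alpha-1)=\ell$. Define
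$$\sigma_p^2:=\frac{p^{\alpha}(\log p)^2}{(p^\alpha-1)^2},\qquad\sigma^2:=\sum_{p\le y}\sigma_p^2,\qquad b:=L+\frac1\alpha.$$

**Theorem 1.1** ([15; ths. 1, 2 and §3]). *Uniformly for $x\ge y\ge2$, we have*
$$\Psi(x,y)=\frac{x^\alpha\zeta(\alpha,y)}{\alpha\sigma\sqrt{2\pi}}\Big\{1+O\Big(\frac1{\bar u}\Big)\Big\}\asymp\frac{x^\alpha\zeta(\alpha,y)}{\alpha\sigma},\tag{1.2}$$
$$\alpha=\frac{\log(1+y/\ell)}L\Big\{1+O\Big(\frac{\log\log2y}L\Big)\Big\},\qquad\sigma^2\asymp\Big(1+\frac\ell y\Big)\ell L,\qquad\int_0^Le^{(1-\alpha)v}\,dv\asymp\bar uL.\tag{1.3}$$

**Theorem 1.2** ([13; ths. 1, 3]). *For large $y$, $1\le u\le L^2$ and $1\le z\le y^{5/12}$, we have*
$$\Psi(x+x/z,y)-\Psi(x,y)\ll\Psi(x,y)/z.$$

For large $y$, (1.3) implies
$$\alpha\le2,\qquad\sigma^2\asymp\bar ub^2,\qquad y^{1-\alpha}\ll\bar u\log2\bar u.\tag{1.4}$$
It also implies $(1-\alpha)L\ge1$ when $\bar u$ is large.

We use the probabilistic model of [2]. Let $\nu_p$ $(p\le y)$ be independent, with $\mathbb P(\nu_p=k)=(1-p^{-\alpha})p^{-k\alpha}$ for $k\ge0$. Put
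$$N:=\prod_{p\le y}p^{\nu_p},\qquad X_p:=\nu_p\log p,\qquad Y_p:=X_p-\mathbb EX_p.$$
Thus $\log N$ has mean $\ell$ and variance $\sigma^2$. Since $(\log p)/(1-p^{-\alpha})\le b$, the moments of the geometric law give
$$\mathbb EY_p^2=\sigma_p^2\le b^2,\qquad\mathbb E|Y_p|^3\le3b\sigma_p^2,\qquad\mathbb EY_p^4\le9b^2\sigma_p^2.\tag{1.5}$$

For $f\in\mathcal M$ and $t\in\mathbb R$, set
$$\Phi_p(t):=\mathbb E\big\{f(p^{\nu_p})e^{-itX_p}\big\}=\Big(1-\frac1{p^\alpha}\Big)\sum_{\nu\ge0}\frac{f(p^\nu)}{p^{\nu(\alpha+it)}},$$
$$\Phi(t):=\prod_{p\le y}\Phi_p(t),\qquad D(t):=\sum_{p\le y}\big(1-|\Phi_p(t)|^2\big).$$
Then $|\Phi(t)|\le e^{-D(t)/2}$. We write $D^*(t)$ for $D(t)$ when $f=1$. Unless otherwise indicated, sums over $p$ are restricted to $p\le y$, and $c$ denotes a positive constant.

## 2. An upper bound of Halász type

A friable integer is divisible by $p$ with probability close to $p^{-\alpha}$. Accordingly, we replace the sum in (1.1) by
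$$M(t):=\sum_{p\le y}\frac{1-\Re\{f(p)p^{-it}\}}{p^\alpha}.$$

**Theorem 2.1.** *Let $0<\varepsilon<1$. Uniformly for $f\in\mathcal M$, $1\le T\le y^{1/3}$ and*
$$(\log x)^{2+\varepsilon}\le y\le x^{1-\varepsilon},\tag{2.1}$$
*we have*
$$R(f)\ll_\varepsilon e^{-M}+\frac1T,\qquad M:=\min_{|t|\le T}M(t).\tag{2.2}$$

*Remarks.* (i) The factor $1+m$ cannot be removed from (1.1); see [10]. Hence (2.2) is false for $y=x$.

(ii) It is also false for $y=(\log x)^2$, as we show at the end of Section 3.

The proof rests on three lemmas. We shall use several times the familiar inequality
$$1-\cos(a-a')\le2\big(1-\Re\{ze^{-ia}\}\big)+2\big(1-\Re\{ze^{-ia'}\}\big)\qquad(|z|\le1).\tag{2.3}$$
It follows from the triangle inequality and the bound $|e^{ia}-z|^2\le2(1-\Re\{ze^{-ia}\})$. The first lemma is a variant of [15; lemma 8].

**Lemma 2.2.** *Let $\bar u$ be large and $|t|\le y^{2/3}$. Then*
$$\sum_{y^{3/4}<p\le y}\frac1{p^\alpha}\asymp\bar u,\qquad\sum_{y^{3/4}<p\le y}\frac{1-\cos(t\log p)}{p^\alpha}\gg\bar u\min\Big(t^2L^2,\frac1{(\log\bar u)^2}\Big).\tag{2.4}$$
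*Moreover, $D^*(t)\gg\sigma^2t^2$ if $|t|\le1/b$, and $D^*(t)\gg\bar u/(\log\bar u)^2$ otherwise.*

*Proof.* Since $\alpha<1$, the first estimate follows from the prime number theorem and (1.3). It implies the second when $|t|\le1/L$.

Let $1/L\le t\le y^{2/3}$ and $\delta:=c/\log\bar u$. The real numbers $v$ such that $tv$ lies within $\delta$ of $2\pi\mathbb Z$ form intervals of length $2\delta/t\ge y^{-7/10}$, with period $2\pi/t$. By the Brun–Titchmarsh inequality, the primes for which $\log p$ lies in one of these intervals contribute to the first sum in (2.4) an amount
$$\ll\frac{\delta y^{1-\alpha}}{tL}\sum_{j\ge0}e^{-(1-\alpha)j/t}\le\delta y^{1-\alpha}\Big(\frac1{tL}+\frac1{(1-\alpha)L}\Big)\ll\delta\bar u\log\bar u.$$
For small $c$, this is less than half of that sum. The remaining primes satisfy $1-\cos(t\log p)\gg\delta^2$, which proves (2.4).

Next, we have
$$D^*(t)=\sum_p\frac{\kappa_p(t)}{1+\kappa_p(t)},\qquad\kappa_p(t):=\frac{2p^{-\alpha}\{1-\cos(t\log p)\}}{(1-p^{-\alpha})^2}.$$
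If $|t|\le1/b$, then $\kappa_p(t)\asymp\sigma_p^2t^2\le1$, so $D^*(t)\gg\sigma^2t^2$. Each $\kappa_p$ increases on $[0,1/L]$, so $D^*(t)\ge D^*(1/b)\gg\bar u$ for $1/b\le|t|\le1/L$. For larger $|t|$, we apply (2.4). $\square$

Fix a smooth even function $\chi:\mathbb R\to[0,1]$, supported on $[-\frac12,\frac12]$ and equal to $1$ on $[-\frac14,\frac14]$.

**Lemma 2.3.** *Let $y$ be large, $y\le x^{1-\varepsilon}$ and $1\le H\le\max(y^{1/3},\sqrt{\bar u})$. For $f\in\mathcal M$, we have*
$$R(f)=c_0\sigma\int_{\mathbb R}\Phi(t)x^{it}w(t)\,dt+O_\varepsilon\Big(\frac1H\Big),\qquad w(t):=\frac{\alpha}{\alpha+it}\,\chi\Big(\frac t{\alpha H}\Big),\tag{2.5}$$
*where $c_0=c_0(x,y)=1/\sqrt{2\pi}+O(1/\bar u)$.*

*Proof.* Put $T_0:=\alpha H$, $K(v):=e^{-\alpha v}\mathbf 1_{v\ge0}$, and
$$G_f(v):=\mathbb E\{f(N)K(v-\log N)\}=\frac{e^{-\alpha v}}{\zeta(\alpha,y)}\sum_{n\in S(e^v,y)}f(n).$$
Then $R(f)=G_f(\ell)/G_1(\ell)$, and (1.2) gives $G_1(\ell)=1/(2\pi c_0\alpha\sigma)$ with $c_0$ as stated. The Fourier transform of $G_f$ is $\Phi(t)/(\alpha+it)$. If $\varphi$ is the Schwartz function with Fourier transform $\chi$, it follows that
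$$\int_{\mathbb R}G_f(\ell-s)\,T_0\varphi(T_0s)\,ds=\frac1{2\pi\alpha}\int_{\mathbb R}\Phi(t)x^{it}w(t)\,dt.$$
As $\int\varphi=1$, it suffices to show that
$$G_f(\ell+s)-G_f(\ell)\ll s_1/\sigma,\qquad s_1:=|s|+1/T_0\qquad(s\in\mathbb R).\tag{2.6}$$

Suppose first that $\bar u\ge L^2$. Esseen's concentration inequality and Lemma 2.2 give
$$\sup_v\mathbb P\Big(v\le\log N\le v+\frac1{T_0}\Big)\ll\frac1{T_0}\int_{-T_0}^{T_0}e^{-D^*(t)/2}\,dt\ll\frac1{\sigma T_0}+e^{-c\bar u/(\log\bar u)^2}\ll\frac1{\sigma T_0},$$
because $\sigma T_0\ll yL$. Since $K$ has total variation $2$, the left-hand side of (2.6) is at most $2\sup_v\mathbb P(v\le\log N\le v+|s|)$ in modulus. This yields (2.6).

Suppose now that $\bar u<L^2$. Then $u=\bar u$, $\alpha\asymp1$, $\sigma\ll\ell$ and $H\le y^{1/3}$. If $|s|>\varepsilon\ell$, then (2.6) follows from $|G_f|\le1$. If $|s|\le\varepsilon\ell$, we apply (1.2) and (1.3) to the pair $(xe^s,y)$. The minimising property of its saddle point gives $G_1(\ell+s)\ll1/\sigma$, which settles the case $s_1\ge\frac14$. Finally, if $s_1<\frac14$, the left-hand side of (2.6) is
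$$\ll|s|G_1(\ell)+\frac{\Psi(xe^{s_1},y)-\Psi(xe^{-s_1},y)}{x^\alpha\zeta(\alpha,y)}\ll s_1G_1(\ell)$$
by Theorem 1.2. $\square$

The next lemma is the main step. We first split off an exponentially multiplicative convolution factor, a device also used in [19; §2]. We then insert two sums over primes, following Granville, Harper and Soundararajan [8]. This leaves a loss of $\sqrt u\log2u$, which we remove by an integration by parts of van der Corput type.

**Lemma 2.4.** *Assume (2.1), with $y$ large. Let $w$ be a $C^1$ function supported in $[-y^{1/3},y^{1/3}]$ such that*
$$w(t)\ll\frac1{1+|t|},\qquad w'(t)\ll L,\qquad\int_{\mathbb R}|w'(t)|\,dt\ll1.$$
*Then, for $f\in\mathcal M$,*
$$\sigma\int_{\mathbb R}\Phi(t)x^{it}w(t)\,dt\ll_\varepsilon\mu:=\max_{t\in\operatorname{supp}w}e^{-M(t)}.$$

*Proof.* In the range (2.1), we have $\bar u=u$, $\sigma^2\asymp\ell L$, and $\alpha\ge\frac12+\delta$ for some $\delta=\delta(\varepsilon)\in\,]0,\frac14]$.

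Write $f=g*g_1$, where $g$ is multiplicative and $g(p^\nu)=f(p)^\nu/\nu!$. Then $g_1(p)=0$ and $|g_1(p^\nu)|\le e$, so that $\sum_n|g_1(n)|n^{-\alpha+\delta/2}\ll1$. Put
$$\Phi_0(t):=\exp\sum_p\frac{f(p)p^{-it}-1}{p^\alpha},\qquad I(v):=\int_{\mathbb R}\Phi_0(t)e^{itv}w(t)\,dt.$$
We have $|\Phi_0(t)|=e^{-M(t)}$. Since $\exp\sum_pp^{-\alpha}\le\zeta(\alpha,y)$, we also have
$$\Big|\int_{\mathbb R}\Phi(t)x^{it}w(t)\,dt\Big|\le\sum_{n\ge1}\frac{|g_1(n)|}{n^\alpha}|I(\ell-\log n)|.$$
Let $\Delta:=\frac12\varepsilon\ell u^{-1/5}\gg\ell^{4/5}$. By the trivial bound $I(v)\ll\mu L$, the terms with $\log n>\Delta$ contribute $\ll\mu Le^{-\delta\Delta/2}\ll\mu/\sigma$. It is therefore enough to prove
$$I(v)\ll\mu/\sigma\qquad(\ell-\Delta\le v\le\ell).\tag{2.7}$$

We need a mean-square estimate. For $|c_p|\le1$ and $U\ge1$, we have
$$\int_{-U}^U\Big|\sum_p\frac{c_p\log p}{p^{\alpha+it}}\Big|^2dt\ll U+\int_0^Le^{2(1-\alpha)z}\,dz.$$
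Indeed, by the mean-value theorem of [16], the primes $p\le U^{1+\delta}$ contribute
$$\ll\sum_{p\le U^{1+\delta}}(U+p)p^{-2\alpha}(\log p)^2\ll U.$$
By Gallagher's lemma [6], the others contribute
$$\ll U^2\int_{-1}^L\Big(\sum_{\substack{z<\log p\le z+1/U\\ p>U^{1+\delta}}}\frac{\log p}{p^\alpha}\Big)^2dz,$$
and the inner sum is $\ll e^{(1-\alpha)z}/U$ by the Brun–Titchmarsh inequality. Dyadic summation, together with (1.3) and (1.4), now gives
$$\int_{|t|\le y^{1/3}}\Big|\frac1\ell\sum_p\frac{c_p\log p}{p^{\alpha+it}}\Big|^2\frac{dt}{1+|t|}\ll\frac{\log2u}L.\tag{2.8}$$

Fix $v$ as in (2.7), so that $v-\log p\ge\frac12\varepsilon\ell$ for $p\le y$. Put
$$P(t):=\sum_p\frac{f(p)\log p}{p^{\alpha+it}},\qquad Q(t):=\sum_p\frac{f(p)\log p}{(v-\log p)p^{\alpha+it}}.$$
Since $\Phi_0'=-iP\Phi_0$, integration by parts shows that, for every real $z$,
$$zI(z)=\int_{\mathbb R}P(t)\Phi_0(t)e^{itz}w(t)\,dt+O(\mu)=\sum_p\frac{f(p)\log p}{p^\alpha}I(z-\log p)+O(\mu).$$
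We use the last expression with $z=v$, and then the middle one with $z=v-\log p$. This gives
$$I(v)=\int_{\mathbb R}a(t)F(t)\,dt+O(\mu/\ell),\qquad a:=PQw/v,\quad F(t):=\Phi_0(t)e^{itv}.$$
The functions $P/\ell$, $Q$, $P'/(\ell L)$ and $Q'/L$ are bounded, and (2.8) applies to each of them. Hence
$$a\ll1,\qquad a'\ll L,\qquad\int_{\mathbb R}|a|\ll\frac{\log2u}L,\qquad\int_{\mathbb R}|a'|\ll\log2u.\tag{2.9}$$
This proves (2.7) for bounded $u$.

Assume from now on that $u$ is large. Put $q:=v-P$ and $\omega:=\sigma^2+|q|^2$. Then $F'=iqF$ and $|q'|\le\sigma^2$. Writing $F=(\sigma^2F-i\bar qF')/\omega$ and integrating the second term by parts, we get
$$\int_{\mathbb R}aF\,dt\ll\mu\int_{\mathbb R}\Big\{\frac{\sigma^2|a|}\omega+\frac{|a'|}{\sqrt\omega}\Big\}dt.\tag{2.10}$$
Let $J$ be the set of $t\in[-y^{1/3},y^{1/3}]$ such that $|q(t)|\le\ell u^{-1/5}$. By (2.9), the complement of $J$ contributes to the last integral an amount
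$$\ll\frac{\log u}{u^{3/5}L}+\frac{u^{1/5}\log u}\ell\ll\frac1\sigma.$$

It remains to treat $J$, which we may assume non-empty. Consider
$$\Gamma(t):=\sum_p\big(1-\Re\{f(p)p^{-it}\}\big)\frac{\log p}{p^\alpha}\le\ell-v+|q(t)|.$$
On $J$ we have $\Gamma\le2\ell u^{-1/5}$. By (2.3) and (2.4), the convex hull $J^*$ of $J$ therefore has length $\ll u^{-1/10}/L$. As $|\Gamma'|\le\ell L$, we have $\Gamma\ll\ell u^{-1/10}$ on $J^*$, whence
$$\Im q'(t)\ge\sum_p\frac{(\log p)^2}{p^\alpha}-L\Gamma(t)\gg\sigma^2\qquad(t\in J^*),$$
again by (2.4). Thus there is $t_0\in J^*$ such that $|q(t)|\gg\sigma^2|t-t_0|$ on $J^*$. By the pointwise bounds in (2.9), the contribution of $J$ to the last integral in (2.10) is
$$\ll\int_0^{1/L}\Big\{\frac1{1+\sigma^2t^2}+\frac L{\sigma+\sigma^2t}\Big\}dt\ll\frac1\sigma+\frac{L\log u}{\sigma^2}\ll\frac1\sigma.$$
This proves (2.7). $\square$

*Proof of Theorem 2.1.* We may assume that $y$ is large, since otherwise $T\ll1$. Apply Lemma 2.3 with $H=T$. The function $w$ in (2.5) is supported in $[-T,T]$ and satisfies $w(t)\ll1/(1+|t|)$ and $w'(t)\ll1/(1+t^2)$. Lemma 2.4 then yields (2.2). $\square$

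## 3. An asymptotic formula of Wirsing type

When $y=x$ and $f$ may depend on $x$, the mean-value is in general not close to an Euler product, because the large primes contribute the solution of a delay integral equation [9]. An Euler product formula does hold when $f(p)p^{-i\tau}$ is close on average to a majorant, as in [19; th. 2.1]. On friable integers, no such hypothesis is needed.

**Theorem 3.1.** *Let $x\ge y\ge2$, $f\in\mathcal M$ and $T:=\alpha\sqrt{\bar u}$. Let $\tau$ be a point of $[-T,T]$ at which $D$ is minimal. Then*
$$R(f)=\frac{\alpha x^{i\tau}}{\alpha+i\tau}\prod_{p\le y}\Big(1-\frac1{p^\alpha}\Big)\sum_{\nu\ge0}\frac{f(p^\nu)}{p^{\nu(\alpha+i\tau)}}+O\Big(\frac1{\sqrt{\bar u}}\Big),\tag{3.1}$$
*with an absolute implied constant.*

*More generally, let $C\ge0$ and $0\le\eta\le1$. Then (3.1) holds with remainder $O_C(\eta+1/\sqrt{\bar u})$ for every $\tau\in[-T,T]$ such that*
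$$D(\tau)\le\min_{|t|\le T}D(t)+C,\qquad|D'(\tau)|\le\eta\sigma.\tag{3.2}$$

*Proof.* We may assume that $\bar u$ is large. We prove both assertions together, taking $C=\eta=0$ for the first, and we put $d:=D(\tau)$.

Apply (2.3) with $z=f(p^{\nu_p})$, $a=tX_p+\arg\Phi_p(t)$ and $a'=t'X_p+\arg\Phi_p(t')$. Taking expectations, and using $1-\varrho\le1-\varrho^2\le2(1-\varrho)$ for $0\le\varrho\le1$, we obtain
$$D^*(t-t')\le4D(t)+4D(t').\tag{3.3}$$
Since $D(t)\ge d-C$ on $[-T,T]$, it follows that
$$D(t)\ge\tfrac12d+\tfrac1{16}D^*(t-\tau)-C\qquad(|t|\le T).\tag{3.4}$$
We also have $1-\Re\Phi_p(t)\le p^{-\alpha}(1-\Re\{f(p)p^{-it}\})+2p^{-2\alpha}$, so that
$$D(t)\le2M(t)+O(1)\qquad(\alpha\ge\tfrac35).\tag{3.5}$$

Apply Lemma 2.3 with $H=\sqrt{\bar u}$, and write $w=w_1+w_2$, where $w_1(t):=w(t)\chi(b(t-\tau))$. On the support of $w_2$, we have $D(t)\gg\bar u/(\log\bar u)^2$ by (3.4) and Lemma 2.2.

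If $\bar u\ge L$, then $\sigma T\ll\bar u^2$, and a trivial estimate shows that $w_2$ contributes $O(1/\bar u)$ to (2.5). If $\bar u<L$, then $\ell^3\le y\le\sqrt x$, $\alpha\ge\frac35$ and $b\asymp L$. In this case the same bound follows from Lemma 2.4 and (3.5).

We turn to $w_1$. If $|\tau|\ge\frac34T$, then $w_1=0$ because $1/b\le\alpha$, and the main term of (3.1) is $O(1/\sqrt{\bar u})$. We may thus assume that $\tau$ is an interior point, so that (3.2) holds for both assertions.

Put $\Lambda:=\bar u^{1/12}$. By (3.4) and Lemma 2.2, we have $\Phi(t)\ll e^{-d/4-c\sigma^2(t-\tau)^2}$ on the support of $w_1$. Hence we may assume that $d\le\Lambda$, and we may restrict the integral to $|t-\tau|\le\Lambda/\sigma$, where $w_1=w$. We shall show that
$$x^{is/\sigma}\Phi(\tau+s/\sigma)=\Phi(\tau)e^{-i\gamma s-s^2/2}+O\big((\eta+\bar u^{-1/2})e^{-s^2/4}\big)\qquad(|s|\le\Lambda),\tag{3.6}$$
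where $\gamma$ is real and independent of $s$, with
$$|\Phi(\tau)|\gamma^2\ll\bar u^{-1/2}.\tag{3.7}$$
This will finish the proof. Indeed, $w'\ll1/\alpha\le b$, so
$$w(\tau+s/\sigma)=\frac\alpha{\alpha+i\tau}+O\Big(\frac{1+|s|}{\sqrt{\bar u}}\Big),$$
and $\int_{\mathbb R}e^{-i\gamma s-s^2/2}\,ds=\sqrt{2\pi}\{1+O(\gamma^2)\}$.

To prove (3.6), put $\varrho_p:=|\Phi_p(\tau)|$ and $d_p:=1-\varrho_p^2$. Let $Z_p$ be the product of $f(p^{\nu_p})e^{-i\tau X_p}$ and a constant of modulus $1$, chosen so that $\mathbb EZ_p=\varrho_p$. Define
$$a_p(t):=\mathbb E\{Z_pe^{-itY_p}\},\qquad c_p:=\mathbb E\{Z_pY_p\}=\mathbb E\{(Z_p-1)Y_p\}.$$
Since $\sum_p\mathbb EX_p=\ell$, the functions $x^{it}\Phi(\tau+t)$ and $\prod_pa_p(t)$ differ by a constant factor of modulus $1$.

We have $\mathbb E|1-Z_p|^2\le2\mathbb E(1-\Re Z_p)\le2d_p$. Hence (1.5) and Hölder's inequality give
$$c_p\ll\sigma_p\sqrt{d_p},\qquad\Re c_p\ll d_p^{3/4}(b\sigma_p)^{1/2},\qquad\mathbb E\{Z_pY_p^2\}=\sigma_p^2+O\big(b\sigma_p\sqrt{d_p}\big).$$
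Set $\gamma:=\sigma^{-1}\sum_p\Re c_p$. Another application of Hölder's inequality gives $\gamma^2\ll d^{3/2}b/\sigma$. As $|\Phi(\tau)|\le e^{-d/2}$, this proves (3.7). The imaginary parts are controlled by the choice of $\tau$. Since $D'(\tau)=-2\sum_p\varrho_p\Im c_p$, we have
$$\Big|\sum_p\Im c_p\Big|\le\tfrac12\eta\sigma+O(db).\tag{3.8}$$

Now let $t=s/\sigma$ with $|s|\le\Lambda$, so that $|t|b$ is small. If $\varrho_p\ge\frac12$, Taylor's formula yields
$$\log\frac{a_p(t)}{\varrho_p}=-itc_p-\tfrac12t^2\sigma_p^2+O\big(d_p|t|b+t^2b\sigma_p\sqrt{d_p}+|t|^3b\sigma_p^2\big).$$
By the Cauchy–Schwarz inequality, the sum of these remainders is
$$\ll\mathcal E:=(1+d)(1+|s|)^3/\sqrt{\bar u}\ll1.$$

Let $j\le2d$ be the number of primes with $\varrho_p<\frac12$. Over these primes, the sum of $|tc_p|+t^2\sigma_p^2$ is $\ll d|t|b\ll\mathcal E$. Since $|a_p(t)-\varrho_p|\le|t|b\le\frac16$, the product of their $a_p(t)$ differs from the product of their $\varrho_p$ by at most
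$$j(\tfrac23)^{j-1}|t|b\ll e^{-j/4}\mathcal E.$$
Moreover, $e^{-j/4}\prod_{\varrho_p\ge1/2}\varrho_p\le e^{-d/4}$. Combining these estimates with (3.8), we find
$$\prod_pa_p(t)=|\Phi(\tau)|e^{-i\gamma s-s^2/2}+O\big(e^{-d/4}(\mathcal E+\eta|s|)e^{|s|-s^2/2}\big),$$
which implies (3.6). $\square$

For real functions, the twist disappears.

**Corollary 3.2.** *Uniformly for $x\ge y\ge2$ and real $f\in\mathcal M$, we have*
$$R(f)=\prod_{p\le y}\Big(1-\frac1{p^\alpha}\Big)\sum_{\nu\ge0}\frac{f(p^\nu)}{p^{\nu\alpha}}+O\Big(\frac1{\sqrt{\bar u}}\Big).$$

*Proof.* Let $\bar u$ be large, and let $\tau$ minimise $D$. If $d>\log\bar u$, then $|\Phi(\tau)|$ and $|\Phi(0)|$ are both at most $\bar u^{-1/2}$, and we are done.

Otherwise, since $D$ is even, (3.3) gives $D^*(2\tau)\le8d$. By Lemma 2.2, $s_0:=\sigma\tau\ll\sqrt d$. We may therefore use (3.6) with $\eta=0$. Taking $s=-2s_0$ and noting that $|\Phi(-\tau)|=|\Phi(\tau)|$, we get
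$$|\Phi(\tau)|\min(1,s_0^2)\ll\bar u^{-1/2}.$$
Now $e^{i\gamma s_0-s_0^2/2}-1\ll\min(1,s_0^2)+\gamma^2$. Taking $s=-s_0$ and using (3.7), we therefore obtain $\Phi(0)=x^{i\tau}\Phi(\tau)+O(\bar u^{-1/2})$. Finally, $\Phi(\tau)\tau/\alpha\ll e^{-d/2}\sqrt{d/\bar u}$, so the factor $\alpha/(\alpha+i\tau)$ in (3.1) may be replaced by $1$. $\square$

*Remark.* If $f$ is also completely multiplicative, the product is positive. Thus, for every prime $q>y$, a proportion at least $\frac12-O(1/\sqrt{\bar u})$ of the elements of $S(x,y)$ are quadratic residues modulo $q$. For $y=x$, the optimal proportion is $0.1715\ldots$ by [9].

**Corollary 3.3.** *Uniformly for $x\ge y\ge2$, $f\in\mathcal M$ and $1\le H\le y^{1/4}$, we have*
$$R(f)\ll\exp\Big\{-\tfrac13\min_{|t|\le\alpha H}D(t)\Big\}+\frac1{\sqrt H}.$$

*Proof.* We may assume that $H$, and hence $y$, is large. If $y<\ell^3$, then $\bar u\gg H$, and we apply (3.1), distinguishing the cases $|\tau|\le\alpha H$ and $|\tau|>\alpha H$. If $\ell^3\le y\le\sqrt x$, we use Theorem 2.1 and (3.5). If $y>\sqrt x$, then $\alpha=1+O(1/L)$. We apply (1.1) to the restriction of $f$ to friable integers, for which $m=M+O(1)$, and conclude by (3.5). $\square$

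We can now justify Remark (ii) of Section 2. Let $y=(\log x)^2\to\infty$, so that $\alpha\to\frac12$, and fix $z\ge2$. For $p>z$, put $f(p^\nu):=1$. For $p\le z$, write $r:=p^{-\alpha}$ and put
$$f(p):=i,\qquad f(p^\nu):=\frac{1+ir}{|1+ir|}\quad(\nu\ge2).$$
Then $D(0)$ and $D'(0)$ are $O_z(1)$, so Theorem 3.1 gives $R(f)=\Phi(0)+o(1)$. For $p\le z$, we have
$$|\Phi_p(0)|=(1-r)\sqrt{1+r^2}+r^2=e^{-r+r^2+O(r^3)}.$$
By (2.4), the minimum of $M(t)$ over $|t|\le y^{1/3}$ is attained at a point $t=o(1)$. Hence $M=\sum_{p\le z}p^{-1/2}+o(1)$. For large $x$, it follows that $|R(f)|e^M\asymp\log z$, which is unbounded as $z$ grows.

## 4. Limit laws

Gaussian laws for the number of prime factors of friable integers are due to Alladi [1], Hensley [12] and Hildebrand [14]; see [4] for effective versions. For general additive functions, a Turán–Kubilius inequality is available [2]. Theorem 3.1 lets us treat convergence in law for arbitrary additive functions and arbitrary normalisations.

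In this section, $(x,y)$ runs through a sequence along which $\bar u\to\infty$. The real additive function $h$ and the real number $A$ may vary with $(x,y)$, so any normalising factor can be absorbed into $h$.

Let $(\nu_p')$ be an independent copy of $(\nu_p)$. Put $\psi(z):=z^2/(1+z^2)$ and
$$\widetilde h_p:=h(p^{\nu_p})-h(p^{\nu'_p}),\qquad\widetilde X_p:=(\nu_p-\nu_p')\log p,$$
$$W(\lambda):=\frac{\lambda^2}{\alpha^2}+\sum_p\mathbb E\,\psi(\widetilde h_p-\lambda\widetilde X_p).$$
This is modelled on the functional used by Ruzsa [17] for the concentration of additive functions. Let $\lambda$ be a point at which $W$ is minimal, and let $U$ be an exponential variable of mean $1$, independent of $N$. Define the sum of independent variables
$$\xi:=\sum_{p\le y}\big\{h(p^{\nu_p})-\lambda X_p\big\}+\lambda\log x-\lambda U/\alpha.$$

**Theorem 4.1.** *Let $n$ be uniformly distributed on $S(x,y)$, with $\bar u\to\infty$. Then $h(n)-A$ converges in law if, and only if, $\xi-A$ does. In that case the two limits coincide, and $W(\lambda)$ is bounded.*

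*Proof.* Write $D(\theta,t)$ and $\Phi(\theta,t)$ for the functions $D$ and $\Phi$ attached to $f=e^{i\theta h}$. Then
$$D(\theta,t)=\sum_p\mathbb E\{1-\cos(\theta\widetilde h_p-t\widetilde X_p)\},\qquad\mathbb Ee^{i\theta\xi}=\frac{\alpha x^{i\lambda\theta}}{\alpha+i\lambda\theta}\Phi(\theta,\lambda\theta).\tag{4.1}$$

Assume first that $W(\lambda)\ll1$. Fix $\theta$, and put $\tau:=\lambda\theta$ and $V_p:=\widetilde h_p-\lambda\widetilde X_p$. Then $\tau\ll\alpha$ and $D(\theta,\tau)\ll1$. The equation $W'(\lambda)=0$ reads
$$\sum_p\mathbb E\{\psi'(V_p)\widetilde X_p\}=2\lambda/\alpha^2.$$
Since $\sin\theta z=\frac12\theta\psi'(z)+O_\theta(\psi(z))$, Hölder's inequality and (1.5) give
$$\frac{\partial D}{\partial t}(\theta,\tau)=-\sum_p\mathbb E\{\widetilde X_p\sin\theta V_p\}\ll\frac1\alpha+\sum_p\mathbb E\{\psi(V_p)|\widetilde X_p|\}\ll b+\sqrt{b\sigma}=o(\sigma).$$
Thus (3.2) holds with $C\ll1$ and $\eta=o(1)$, and so $R(e^{i\theta h})=\mathbb Ee^{i\theta\xi}+o(1)$.

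By Lévy's continuity theorem, it remains to show that either convergence assumption forces $W(\lambda)\ll1$. For this, it suffices to find a fixed $\theta_0>0$ and a number $\lambda'\ll\alpha$ such that
$$D(\theta,\lambda'\theta)\ll1\qquad(0\le\theta\le\theta_0).\tag{4.2}$$
Indeed, $1-(\sin\theta_0z)/(\theta_0z)\gg\psi(z)$, so averaging (4.2) over $\theta$ gives $W(\lambda)\le W(\lambda')\ll1$.

If $\xi-A$ converges, its characteristic function eventually has modulus at least $\frac12$ on some fixed interval $[0,\theta_0]$. By (4.1), we may take $\lambda'=\lambda$.

If $h(n)-A$ converges, we adapt a classical argument (see [5]). For a suitable $\theta_0$, Theorem 3.1 eventually provides numbers $\tau(\theta)$ such that
$$\tau(\theta)\ll\alpha,\qquad D(\theta,\tau(\theta))\ll1\qquad(0\le\theta\le\theta_0).$$
By (4.1) and Minkowski's inequality, $\sqrt{D(\theta,t)}$ is an even subadditive function on $\mathbb R^2$. Also $D(0,t)=D^*(t)$. Lemma 2.2 therefore implies
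$$\tau(\theta+\theta')-\tau(\theta)-\tau(\theta')\ll1/\sigma\qquad(\theta,\theta'\ge0,\ \theta+\theta'\le\theta_0).$$

Put $\lambda':=\tau(\theta_0)/\theta_0$, $\beta(\theta):=\tau(\theta)-\lambda'\theta$ and $\beta^*:=\sup_{[0,\theta_0]}|\beta|$. Taking $\theta'=\theta$, we see that $|\beta(\theta)|\le\frac12\beta^*+O(1/\sigma)$ for $\theta\le\frac12\theta_0$. Taking $\theta'=\theta_0-\theta$ and using $\beta(\theta_0)=0$, we extend this bound to $[0,\theta_0]$. Hence $\beta^*\ll1/\sigma$. Since $D^*(t)\le\sigma^2t^2$, subadditivity now yields (4.2). $\square$

When the values $h(p)$ are bounded, the Gaussian case takes an explicit form.

**Theorem 4.2.** *Let $h$ be real and strongly additive, with $|h(p)|\le1$. Put*
$$E:=\sum_{p\le y}\frac{h(p)}{p^\alpha},\qquad B^2:=\sum_{p\le y}\frac{h(p)^2}{p^\alpha}\Big(1-\frac1{p^\alpha}\Big)-\frac1{\sigma^2}\Big(\sum_{p\le y}\frac{h(p)\log p}{p^\alpha}\Big)^2.$$
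*If $\bar u\to\infty$ and $B\to\infty$, then the law of $\{h(n)-E\}/B$ on $S(x,y)$ tends to the standard normal law.*

*Proof.* This time, let $\lambda:=\sigma^{-2}\sum_ph(p)p^{-\alpha}\log p$. By (1.3) and (1.4), $\lambda\ll\bar uL/\sigma^2\ll1/b$. Let $\xi_p$ be the centred version of
$$h(p^{\nu_p})-\lambda X_p=\{h(p)-\lambda\log p\}\mathbf 1_{\nu_p\ge1}-\lambda(\nu_p-1)^+\log p.\tag{4.3}$$
A direct computation gives $\sum_p\mathbb E\xi_p^2=B^2$ and $\sum_p\mathbb E\{\xi_pY_p\}=0$.

Conditionally on $\nu_p\ge1$, the variable $\nu_p-1$ has the law of $\nu_p$. Hence $\mathbb E\xi_p^2\ge\lambda^2p^{-\alpha}\sigma_p^2$, while the second and fourth moments of the last term in (4.3) are $\ll\lambda^2p^{-\alpha}\sigma_p^2$. The first term on the right of (4.3) is bounded, and its variance is consequently $\ll\mathbb E\xi_p^2$. Therefore $\mathbb E\xi_p^4\ll\mathbb E\xi_p^2$. By Lyapunov's theorem, $\sum_p\xi_p/B$ is asymptotically standard normal.

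Fix $\theta$, and take $f=e^{i\theta h/B}$ and $\tau=\lambda\theta/B=o(\alpha)$. Then $D(\tau)\le\theta^2$. With $V_p:=\widetilde h_p-\lambda\widetilde X_p$, we have $\sum_p\mathbb E\{V_p\widetilde X_p\}=0$, so the Cauchy–Schwarz inequality gives
$$D'(\tau)=-\sum_p\mathbb E\{\widetilde X_p\sin(\theta V_p/B)\}\ll\frac1{B^2}\sum_p\mathbb E\{V_p^2|\widetilde X_p|\}\ll\frac\sigma B.$$
By the second part of Theorem 3.1,
$$e^{-i\theta E/B}R(f)=\mathbb E\exp\Big(\frac{i\theta}B\sum_p\xi_p\Big)+o(1)=e^{-\theta^2/2}+o(1).\qquad\square$$
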